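\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\Z}{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{Denniston partial difference sets by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Huczynska, Johnson and Polhill proved that, for $p$ an odd prime, $\Z_p^{3m}$ contains partial difference sets with the Denniston parameters for $m \geq 2$ and $r \in \{1,m-1\}$. We prove their theorem from the definition of a partial difference set, by counting differences. The count consists of completing a square, and needs only the number of elements of given norm or given trace in a quadratic extension of a finite field. It treats all primes $p$ and all $1 \leq r<m$ at once.
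\end{abstract}

\maketitle

\section{Background and motivation}

Let $G$ be an additive group of order $v$, and let $D$ be a set of $k$ nonzero elements of $G$. We call $D$ a $(v,k,\lambda,\mu)$ {\em partial difference set} (PDS) if the number of ways to write a nonzero $g \in G$ as a difference of two elements of $D$ is $\lambda$ when $g \in D$ and $\mu$ when $g \notin D$. For the links with strongly regular graphs and two-weight codes, see \cite{CalKan, Ma}. Given a prime $p$ and integers $1 \leq r<m$, put $n=p^m$ and $d=p^r$. The {\em Denniston parameters} are
\begin{equation}\label{parameters}
\bigl(n^3,\ (n-1)h,\ n-d+(d-2)h,\ (d-1)h\bigr), \qquad \text{where } h=nd-n+d.
\end{equation}

For $p=2$, such PDSs come from the maximal arcs of Denniston~\cite{Den}. Desarguesian planes of odd order have no nontrivial maximal arcs~\cite{BalBloMaz}. Nevertheless, Davis, Huczynska, Johnson and Polhill \cite[Theorem 5.1]{DHJP} showed that for odd $p$ an explicit set ${\mathcal D} \subset GF(p^m) \times GF(p^{2m})$ is a PDS with these parameters for $r=1$, and they obtained $r=m-1$ by Delsarte duality. Their proof derives the character sums of ${\mathcal D}$ from the known PDS of an elliptic quadric, which it first expresses through cyclotomy and a Singer difference set.

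Several other proofs are available. De Winter~\cite{deW} independently settled the case $r=1$ geometrically, using results of Cossidente and Storme on a linear system of elliptic quadrics, together with the sizes of their hyperplane sections. He also pointed out that Bierbrauer and Edel~\cite{BieEde} had obtained two-weight codes with the corresponding parameters, for all $r$, from twisted BCH codes. Bao, Xiang and Zhao~\cite{BaoXiaZha} extended the construction of \cite{DHJP} to all $r$, again using the character values of an elliptic quadric. Li, Davis, Huczynska, Johnson and Polhill~\cite{LiEtAl} treated a larger family by Gauss sums and the Davenport--Hasse formula. Each of these arguments determines character values, hyperplane intersections or weights, and $\lambda$ and $\mu$ then follow from a general correspondence.

Here we compute $\lambda$ and $\mu$ directly, with none of these tools. The set ${\mathcal D}\cup\{0\}$ is a union of paraboloids $y^{n+1}=sx$, and one paraboloid is intersected with a translate of another by subtracting their equations. The only input is the elementary Lemma~\ref{fibres}. The same count covers every $r$, so duality is not needed either. Our contribution is this proof alone. The sets we use are those of \cite{DHJP} and \cite{BaoXiaZha}, their relation to the norm is present in \cite{DHJP, deW, LiEtAl}, and the idea of indexing a pencil of quadrics by an additive subgroup is Denniston's.

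Section~\ref{norm} recalls the norm and trace, and Section~\ref{cyclotomy} rewrites the definition of ${\mathcal D}$. The count is in Section~\ref{main}. Section~\ref{dual} is a supplement which identifies the dual PDS, and Section~\ref{future} poses two questions.

\section{Norm and trace}
\label{norm}

Throughout, $p$ is any prime, $m \geq 2$, $n=p^m$, $F=GF(n)$ and $K=GF(n^2)$. Our group is $G=F^+ \times K^+ \cong \Z_p^{3m}$. Let $\alpha$ be a primitive element of $K$ and, following the convention of \cite[Section 3]{DHJP}, let $\omega=\alpha^{n+1}$, a primitive element of $F$.

Write $\bar y=y^n$ for the conjugate of $y \in K$. The norm $N(y)=y\bar y$ and the trace $T(y)=y+\bar y$ lie in $F$. Multiplying out gives
\begin{equation}\label{expand}
N(cy-sb)=c^2N(y)-cs\,T(\bar b y)+s^2N(b) \qquad (c,s \in F;\ y,b \in K).
\end{equation}

\begin{lemma}\label{fibres}
Let $z \in F$.
\begin{itemize}
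\item[(i)] The equation $N(y)=z$ has one solution in $K$ if $z=0$, and $n+1$ otherwise.
\item[(ii)] The equation $T(y)=z$ has $n$ solutions in $K$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) holds because $N(\alpha^j)=\omega^j$. For (ii), each of the $n$ equations $y+y^n=z$ has at most $n$ roots, and together they account for all $n^2$ elements of $K$.
\end{proof}

\section{Cyclotomy}
\label{cyclotomy}

Let $e=(n-1)/(p-1)$, so that $\langle \omega^e \rangle=GF(p)^*$. The set in \cite[Theorem 5.1]{DHJP} is defined through cyclotomic classes of order $e$:
$${\mathcal D}=\bigcup_{i=0}^{e-1} \omega^i\langle \omega^e\rangle \times \bigl(\alpha^i\langle \alpha^e \rangle \cup \{0\}\bigr).$$

\begin{lemma}\label{rewrite}
${\mathcal D}=\{(x,y) \in F^* \times K : N(y)/x \in GF(p)\}$.
\end{lemma}
\begin{proof}
The cosets $\omega^i\langle\omega^e\rangle$ partition $F^*$. For $x \in \omega^i\langle\omega^e\rangle$, the quotient $N(\alpha^j)/x=\omega^j/x$ lies in $GF(p)^*$ exactly when $j \equiv i \pmod e$. Also $N(y)/x=0$ exactly when $y=0$.
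\end{proof}

\section{Main construction}
\label{main}

The count uses only that $GF(p)$ is an additive group. So for any additive subgroup $A$ of $F$, let
$$D_A=\{(x,y) \in F^* \times K : N(y)/x \in A\}.$$
Note that $0 \notin D_A$ and $D_A=-D_A$.

\begin{thm}\label{mainthm}
If $|A|=d=p^r$ with $1 \leq r<m$, then $D_A$ is a PDS in $G$ with the Denniston parameters \eqref{parameters}.
\end{thm}

\begin{proof}
By Lemma~\ref{fibres}(i), each $x \in F^*$ is paired with $1+(d-1)(n+1)=h$ values of $y$, so $|D_A|=(n-1)h$. For $s \in A$, let
$$P_s=\{(x,y) \in G: N(y)=sx\}.$$
The zero of $G$ lies in all $d$ of these sets, each element of $D_A$ lies in exactly one, and the other elements of $G$ lie in none.

Fix $g=(a,b) \neq 0$. Let $\delta$ be the number of ways to write $g$ as a difference of two elements of $D_A$, and put $\epsilon=1$ if $g \in D_A$ and $\epsilon=0$ otherwise. We count the tuples $(s,t,x,y)$ with $s,t \in A$, $(x,y) \in P_s$ and $(x-a,y-b) \in P_t$. There are $\delta+2d\epsilon$ of them, the second term coming from the differences $g-0$ and $0-(-g)$.

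The conditions on a tuple are $N(y)=sx$ and $N(y-b)=t(x-a)$. Put $c=s-t$. Subtracting and using \eqref{expand}, we obtain the equivalent system
\begin{equation}\label{system}
N(y)=sx, \qquad T(\bar b y)=cx+ta+N(b).
\end{equation}
Each $c \in A$ arises from $d$ pairs $(s,t)$. Let $S_c$ be the number of tuples with this value of $c$.

\begin{description}
\item[Case 1: $c \neq 0$] The second equation of \eqref{system} determines $x$ from $y$. For this $x$, substitution in \eqref{expand} gives $N(cy-sb)=c^2(N(y)-sx)+st(N(b)-ca)$. So the first equation becomes
$$N(cy-sb)=st\,(N(b)-ca).$$
By Lemma~\ref{fibres}(i), this has one solution $y$ if the right side is zero, and $n+1$ otherwise. The right side is zero for all $d$ pairs $(s,t)$ if $g \in P_c$, and only for $(c,0)$ and $(0,-c)$ if $g \notin P_c$. Hence
$$S_c=\begin{cases} d & \text{if } g \in P_c,\\ d+n(d-2) & \text{if } g \notin P_c.\end{cases}$$

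\item[Case 2: $c=0$] The second equation of \eqref{system} is now $T(\bar b y)=sa+N(b)$. If $b=0$, then $a \neq 0$, so the solutions have $s=0$, $y=0$ and $x$ arbitrary. If $b \neq 0$, then $s=0$ is impossible, since it forces $y=0$ and then $N(b)=0$. Each of the other $d-1$ values of $s$ gives $n$ values of $y$ by Lemma~\ref{fibres}(ii), with $x=N(y)/s$. As $b=0$ means $g \in P_0$,
$$S_0=\begin{cases} n & \text{if } g \in P_0,\\ n+n(d-2) & \text{if } g \notin P_0.\end{cases}$$
\end{description}

In both cases the term $n(d-2)$ appears exactly when $g \notin P_c$, and this happens for $d-\epsilon$ values of $c$. Summing over $c \in A$,
$$\delta+2d\epsilon=(d-1)d+n+(d-\epsilon)n(d-2)=(d-1)h-\epsilon n(d-2).$$
Thus $\delta=(d-1)h$ if $g \notin D_A$, while for $g \in D_A$ we get
\[\delta=(d-1)h-n(d-2)-2d=n-d+(d-2)h. \qedhere\]
\end{proof}

By Lemma~\ref{rewrite} we have ${\mathcal D}=D_{GF(p)}$, and $F$ has additive subgroups of every order $p^r$ with $r<m$. This gives the main theorem of \cite{DHJP}, together with its extension to all $r$.

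\begin{cor}\label{DHJPthm}
The set ${\mathcal D}$ is a PDS in $GF(p^m)^+ \times GF(p^{2m})^+$ with
\begin{align*}
v&=p^{3m}, & \lambda&=p^m-p+(p^{m+1}-p^m+p)(p-2),\\
k&=(p^m-1)(p^{m+1}-p^m+p), & \mu&=(p^{m+1}-p^m+p)(p-1).
\end{align*}
Moreover, $\Z_p^{3m}$ contains a PDS with the Denniston parameters for every $1 \leq r<m$, and in particular for $r=m-1$.
\end{cor}

\begin{remark}
In this notation, Denniston's PDS for $p=2$ is defined by $x \neq 0$ and $N(y)/x^2 \in A$. In characteristic $2$ the map $(x,y) \mapsto (x^2,y)$ is an automorphism of $G$, and it carries his set onto $D_A$.
\end{remark}

\section{The dual PDS}
\label{dual}

The existence proof is complete. In \cite[Theorem 5.2]{DHJP}, however, the PDS for $r=m-1$ is specified as the dual of ${\mathcal D}$, which is by definition a set of characters. To recover that statement too, we show that the dual is again one of the sets in Theorem~\ref{mainthm}. This fact is known (see \cite{LiEtAl}), and the exponential sum in the proof is classical.

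Fix a nonprincipal additive character $\chi$ of $F$, and let $\Phi_{a,b}(x,y)=\chi(ax+T(\bar b y))$. Since $T$ is onto, the homomorphism $(a,b) \mapsto \Phi_{a,b}$ is injective, so it identifies $G$ with its character group. The subgroup $A^{\perp}=\{z \in F: \chi(sz)=1 \text{ for all } s \in A\}$ has order $n/d=p^{m-r}$.

\begin{thm}\label{dualthm}
Let $A$ be as in Theorem~\ref{mainthm}. For $(a,b) \neq 0$,
$$\Phi_{a,b}(D_A)=\begin{cases} -h & \text{if } (a,b) \in D_{A^{\perp}},\\ n-d & \text{otherwise.}\end{cases}$$
Hence the characters with sum $-h$ on $D_A$ form a PDS with the Denniston parameters for $m-r$. For ${\mathcal D}$, these are the parameters for $m-1$.
\end{thm}

\begin{proof}
Write $\Phi=\Phi_{a,b}$, so that $\Phi(D_A)=\sum_{s \in A}\Phi(P_s)-d$. Here $P_0=F \times \{0\}$, and $P_s=\{(N(y)/s,y): y \in K\}$ for $s \neq 0$. If $a=0$, then $\Phi(P_0)=n$ and every other $\Phi(P_s)$ is $0$, giving $n-d$.

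Let $a \neq 0$. Then $\Phi(P_0)=0$. For $s \neq 0$, equation \eqref{expand} gives
$$\Phi(P_s)=\sum_{y \in K}\chi\Bigl(\frac{a}{s}N\Bigl(y+\frac{sb}{a}\Bigr)-\frac{sN(b)}{a}\Bigr)=-n\,\chi\Bigl(-\frac{sN(b)}{a}\Bigr),$$
because $\sum_{y}\chi(aN(y)/s)=1+(n+1)(-1)=-n$ by Lemma~\ref{fibres}(i). Therefore
$$\Phi(D_A)=n-d-n\sum_{s \in A}\chi(-sN(b)/a).$$
The last sum is $d$ if $N(b)/a \in A^{\perp}$ and $0$ otherwise, which proves the formula. Now apply Theorem~\ref{mainthm} to $A^{\perp}$.
\end{proof}

\begin{remark}
The two character values split the nonprincipal characters into two complementary sets, either of which may be called the dual. The definition in \cite[Section 4]{DHJP} selects the positive value, but the parameters listed in \cite[Theorem 5.2]{DHJP} belong to the negative value, as in Theorem~\ref{dualthm}.
\end{remark}

\section{Future directions}
\label{future}

The count suggests two questions.

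\begin{itemize}
\item The larger family in \cite{LiEtAl} lies in $GF(n^{\ell}) \times GF(n^{\ell+1})$. For $\ell>1$ a norm of degree greater than $2$ is involved. Can its differences also be counted directly?
\item Is there a version of the count over Galois rings which gives the Denniston parameters in non-elementary abelian groups of odd order?
\end{itemize}

\end{document}
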